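\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{The Degenerate Logistic Equation on Rough Domains without Supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\repart}{Re}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification (2020):} 35J61, 47D06, 47H07.}
\footnotetext{\textbf{Keywords:} degenerate logistic equation; positive semigroups; ultra-contractivity; monotone iteration}

\begin{abstract}
  We give a short proof of the theorem of Arendt and Daners on the abstract degenerate logistic equation. It covers existence, uniqueness, regularity and stability of the positive solution, as well as its dependence on the parameter. The solution is found by monotone iteration for a truncated equation, and a single estimate shows that the truncation is inactive. No supersolution is constructed, and we need neither Kato's inequality, nor a comparison of eigenvectors, nor the continuity of the principal eigenvalue in the potential. Beyond basic semigroup theory we only use the Krein--Rutman theorem. The semigroup does not have to be holomorphic.
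\end{abstract}

\section{Introduction}
Positive solutions of logistic equations are usually found between a subsolution and a supersolution, following the method presented in \cite{amann}. Both are typically multiples of principal eigenfunctions. On a smooth domain Hopf's lemma shows that they can be ordered. On a rough domain that lemma is not available, and Arendt and Daners \cite{AD} developed a substitute based on positive semigroups. They consider the equation
\begin{equation*}
  Au=\lambda u-m(x)g(x,u)u
\end{equation*}
in $L^p(\Omega)$, where $\Omega$ is bounded and $-A$ generates a positive irreducible holomorphic semigroup that maps into the bounded continuous functions. The weight $m\geq 0$ is non-zero, but its zero set is otherwise arbitrary. Their main result \cite[Theorem~7.1]{AD} determines the values of $\lambda$ admitting a positive solution and describes the resulting branch of solutions.

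The supersolution in \cite{AD} adapts a construction of Daners and L\'opez-G\'omez \cite{DLG}. It is an eigenvector of $A+\gamma m_\delta$, where $\gamma$ is large and $m_\delta$ is a cut-off of $m$. The choice of the cut-off rests on a continuity theorem for the principal eigenvalue under weak$^*$ convergence of the potential. The ordering rests on a comparison theorem for eigenvectors, which is derived from Kato's inequality and a compactness argument. A periodic-parabolic version of this comparison is used in \cite{DZ}. More recently, Klimsiak \cite{klimsiak} proved existence and uniqueness for a much wider class of equations without any smoothing assumption. His proof involves Markov processes, a compactness theorem of Deny type, a Kato-type inequality and a Doob transform.

Our purpose is to prove the whole of \cite[Theorem~7.1]{AD} without any of these tools; see Theorem~\ref{thm:main}. The main point is that no supersolution is required. We truncate the nonlinearity at a height $M$ and iterate upwards from a small eigenvector of $A$. The limit $u$ satisfies two linear inequalities. The first gives $\|u\|_p=o(M)$ as $M\to\infty$, and the second gives $\|u\|_\infty\leq C\|u\|_p$ with $C$ independent of $M$. For large $M$ we therefore have $u\leq M$, and $u$ solves the original equation. Truncation combined with an a priori bound is a familiar device for sublinear problems; see for instance \cite{BO}. What we add is that here it takes the place of the entire comparison theory. The argument depends on ultra-contractivity, so it does not recover the generality of \cite{klimsiak}.

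The supporting linear theory also becomes short. In Section~\ref{sec:inequalities} we read off boundedness, continuity and pointwise positivity from one elementary identity for the unperturbed semigroup. This replaces the smoothing and positivity theorems \cite[Theorems~4.4 and~4.7]{AD} and makes holomorphy unnecessary. In Section~\ref{sec:eigenvalue} we obtain what we need about principal eigenvalues from the Krein--Rutman theorem, without the theorems of de Pagter and Aliprantis--Burkinshaw. The logistic equation is treated in Section~\ref{sec:logistic}. From \cite{AD} we keep the subsolution, the reasoning for the necessary condition, the linear equation for the difference of two solutions, and the argument for continuity of the branch in $L^p$. The identity from Section~\ref{sec:inequalities} then gives continuity in $L^\infty$, after which differentiability only requires the continuity of operator inversion. No result of \cite{AD} is assumed.

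\section{Regularity from differential inequalities}
\label{sec:inequalities}
Let $\Omega\subseteq\mathbb R^N$ be a bounded domain and let $E$ be the real space $L^p(\Omega)$, where $1\leq p<\infty$. For elements of $E$, $E'$ or $L^\infty(\Omega)$, the notation $u>0$ stands for $u\geq 0$ and $u\neq 0$. We regard the space $BC(\Omega)$ of bounded continuous functions as a closed subspace of $L^\infty(\Omega)$. In the whole paper $-A$ generates a positive $C_0$-semigroup $(T(t))_{t\geq 0}$ on $E$ with the following properties.
\begin{enumerate}[(T1)]
\item If $0<f\in E$ and $0<\varphi\in E'$, then $\langle T(t)f,\varphi\rangle>0$ for some $t>0$.
\item $T(t)E\subseteq BC(\Omega)$ for all $t>0$.
\item If $x\in\Omega$, then $[T(t)f](x)\neq 0$ for some $t>0$ and some $f\in E$.
\end{enumerate}
In the terminology of \cite{AD}, the semigroup is \emph{irreducible}, \emph{ultra-contractive} and \emph{locally smoothing}. Examples are given in \cite[Sections~8 and~9]{AD}. We equip $D(A)$ with the graph norm.

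By the closed graph theorem, $T(t)\colon E\to BC(\Omega)$ is bounded for $t>0$. We denote the norm of $T(1)\colon E\to BC(\Omega)$ by $K$. For $t>0$ and $x\in\Omega$ the functional $f\mapsto[T(t)f](x)$ is bounded and positive, so there exists $0\leq k_{t,x}\in L^{p'}(\Omega)\subseteq L^1(\Omega)$ with
\begin{equation}
  \label{eq:kernel}
  [T(t)f](x)=\langle f,k_{t,x}\rangle\qquad\text{for all $f\in E$.}
\end{equation}
If $u\in D(A)$ and $c\in\mathbb R$, then differentiating $s\mapsto e^{cs}T(s)u$ shows that
\begin{equation}
  \label{eq:identity}
  e^{ct}T(t)u-u=\int_0^t e^{cs}T(s)(cu-Au)\,ds.
\end{equation}
The next lemma follows by looking at the sign of the integrand. The estimate behind (i) appears in \cite[Proposition~7.3]{AD}. The use of the functionals \eqref{eq:kernel} to obtain positivity at a given point comes from \cite[Theorem~3.1]{AEG}.

\begin{lemma}[Differential inequalities]
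  \label{lem:regularity}
  Let $0<u\in D(A)$ and $b,c\in\mathbb R$.
  \begin{enumerate}[\upshape (i)]
  \item If $Au\leq cu$, then $\|u\|_\infty\leq Ke^c\|u\|_p$.
  \item If $Au\geq bu$, then every point of $\Omega$ has a neighbourhood on which the essential infimum of $u$ is positive.
  \item If $bu\leq Au\leq cu$, then $u\in BC(\Omega)$ and $u(x)>0$ for all $x\in\Omega$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) By \eqref{eq:identity} we have $u\leq e^{ct}T(t)u$ for all $t>0$. Take $t=1$.

  (ii) By \eqref{eq:identity} we have $u\geq e^{bt}T(t)u$ for all $t>0$. Hence $\langle T(t)u,1_{\{u=0\}}\rangle=0$ for all $t>0$, and (T1) shows that $\{u=0\}$ is a null set. Given $x\in\Omega$, use (T3) to choose $t>0$ with $k_{t,x}\neq 0$. By \eqref{eq:kernel}, the continuous minorant $e^{bt}T(t)u$ of $u$ is positive at $x$.

  (iii) The two estimates combine to $e^{-ct}u\leq T(t)u\leq e^{-bt}u$. Since $u$ is bounded by (i), it follows that $T(t)u\to u$ in $L^\infty(\Omega)$ as $t\downarrow 0$. Thus $u\in BC(\Omega)$ by (T2), and $u$ is positive everywhere by (ii).
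\end{proof}

We also need compactness. It is a special case of \cite[Theorem~2.2]{DG}, but \eqref{eq:kernel} allows a direct proof.

\begin{lemma}[Compactness]
  \label{lem:compact}
  The embedding $D(A)\hookrightarrow E$ is compact.
\end{lemma}
\begin{proof}
  Let $t>0$ and let $(f_n)$ be bounded in $E$. Then $h_n:=T(t)f_n$ is bounded in $L^\infty(\Omega)$, so along a subsequence it has a weak$^*$ limit $h$. Along this subsequence $T(t)h_n\to T(t)h$ pointwise by \eqref{eq:kernel}, and hence in $E$, because the functions $T(t)h_n$ are uniformly bounded. Thus $T(2t)$ is compact for all $t>0$. The generator of such a semigroup has compact resolvent \cite[Theorem~II.4.29]{EN}, which is our claim.
\end{proof}

\section{A sign test for principal eigenvalues}
\label{sec:eigenvalue}
For real $V\in L^\infty(\Omega)$ we consider $A+V$ with domain $D(A)$ and set
\begin{equation*}
  \lambda_1(V):=\inf\{\repart z\colon z\in\sigma(A+V)\},
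\end{equation*}
where the spectrum refers to the complexification. We quote two textbook facts.
\begin{enumerate}[(P1)]
\item The operator $-(A+V)$ generates a positive $C_0$-semigroup \cite[Corollary~VI.1.11]{EN}. Consequently $\lambda_1(V)\in(-\infty,\infty]$, and for every $\lambda<\lambda_1(V)$ the resolvent $(A+V-\lambda)^{-1}$ is positive with spectral radius $1/(\lambda_1(V)-\lambda)$, where $1/\infty=0$; see \cite[Lemma~VI.1.9, Theorems~VI.1.10 and~IV.1.13]{EN}.
\item If a compact positive operator on a Banach lattice has spectral radius $r>0$, then $r$ is an eigenvalue with a positive eigenvector. This is the Krein--Rutman theorem \cite[Theorem~4.1.4]{MN}.
\end{enumerate}
With Lemma~\ref{lem:regularity} at hand, the classical Perron--Frobenius argument applies; compare \cite[Section~B-III.3]{nagel} for spaces of continuous functions.

\begin{proposition}[Sign test]
  \label{prop:sign}
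  Let $V\in L^\infty(\Omega)$.
  \begin{enumerate}[\upshape (i)]
  \item The number $\lambda_1(V)$ is finite, and $(A+V)\psi=\lambda_1(V)\psi$ for some $\psi\in D(A)\cap BC(\Omega)$ with $\psi(x)>0$ for all $x\in\Omega$.
  \item Let $0<u\in D(A)$, $\lambda\in\mathbb R$ and $h:=(A+V-\lambda)u$. If $h>0$, then $\lambda<\lambda_1(V)$. If $h<0$, then $\lambda>\lambda_1(V)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Fix $\mu<\lambda_1(V)$. The operator $R:=(A+V-\mu)^{-1}$ is positive by (P1) and compact by Lemma~\ref{lem:compact}. Let $r$ be its spectral radius. If $0<f\in E$, then $Rf>0$ and $ARf\geq(\mu-\|V\|_\infty)Rf$. By Lemma~\ref{lem:regularity}(ii), $Rf$ is locally bounded away from zero.

  (i) Take for $f$ the indicator function of a closed ball in $\Omega$. Then $Rf\geq\delta f$ for some $\delta>0$. Hence $R^nf\geq\delta^nf$ for all $n$, and so $r\geq\delta$. By (P1), $\lambda_1(V)=\mu+1/r$ is finite. By (P2) there exists $\psi>0$ with $R\psi=r\psi$, that is, $(A+V)\psi=\lambda_1(V)\psi$. Now apply Lemma~\ref{lem:regularity}(iii).

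  (ii) Applying (P2) to $R'$ we find $0<\varphi\in E'$ with $R'\varphi=r\varphi$. For every $0<f\in E$ we have $\langle f,\varphi\rangle=r^{-1}\langle Rf,\varphi\rangle>0$. Pairing $u=R\bigl(h+(\lambda-\mu)u\bigr)$ with $\varphi$ gives
  \begin{equation*}
    \langle h,\varphi\rangle=\bigl(\lambda_1(V)-\lambda\bigr)\langle u,\varphi\rangle,
  \end{equation*}
  and both claims follow.
\end{proof}

We call $\psi$ a \emph{principal eigenvector} of $A+V$. If $W\in L^\infty(\Omega)$ and $W-V>0$, then $(A+W-\lambda_1(V))\psi=(W-V)\psi>0$. The sign test therefore shows that
\begin{equation}
  \label{eq:monotone}
  V<W\implies\lambda_1(V)<\lambda_1(W).
\end{equation}

\section{The degenerate logistic equation}
\label{sec:logistic}
We now turn to the equation
\begin{equation}
  \label{eq:logistic}
  Au=\lambda u-mg(\cdot\,,u)u
\end{equation}
with $\lambda\in\mathbb R$, under the following hypotheses.
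\begin{enumerate}[(N1)]
\item $0<m\in L^\infty(\Omega)$. We fix a bounded non-negative representative.
\item $g=g(x,\xi)$ and $\partial_\xi g$ are continuous on $\bar\Omega\times[0,\infty)$, and $g(\cdot\,,0)=0$.
\item $\partial_\xi g(x,\xi)>0$ for all $x\in\Omega$ and $\xi\geq 0$.
\item $g(x,\xi)\to\infty$ as $\xi\to\infty$ for each $x\in\Omega$.
\end{enumerate}
A \emph{positive solution} is a function $0<u\in D(A)$ satisfying \eqref{eq:logistic} almost everywhere. As in \cite{AD}, a bounded positive solution is \emph{linearly stable} if the principal eigenvalue of the linearisation is positive, that is, if
\begin{equation}
  \label{eq:stable}
  \lambda<\lambda_1\bigl(mg(\cdot\,,u)+mu\,\partial_\xi g(\cdot\,,u)\bigr).
\end{equation}
By \eqref{eq:monotone}, $\lambda_1(\gamma m)$ increases strictly with $\gamma$. We set
\begin{equation*}
  \lambda^*(m):=\lim_{\gamma\to\infty}\lambda_1(\gamma m)\in(\lambda_1(0),\infty]
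  \qquad\text{and}\qquad
  \Lambda:=\bigl(\lambda_1(0),\lambda^*(m)\bigr).
\end{equation*}
The following is \cite[Theorem~7.1]{AD}. There it is assumed in addition that the semigroup is holomorphic and that the limit in (N4) is locally uniform.

\begin{theorem}[Arendt--Daners]
  \label{thm:main}
  Assume {\upshape(T1)--(T3)} and {\upshape(N1)--(N4)}. Then \eqref{eq:logistic} has a positive solution precisely when $\lambda\in\Lambda$. Moreover, the following assertions hold.
  \begin{enumerate}[\upshape (i)]
  \item For $\lambda\in\Lambda$ there is only one positive solution $u_\lambda$, and it is linearly stable.
  \item $u_\lambda\in BC(\Omega)$, and $0<u_\lambda(x)<u_\mu(x)$ for all $x\in\Omega$ and all $\lambda<\mu$ in $\Lambda$.
  \item The map $\lambda\mapsto u_\lambda$ belongs to $C^1(\Lambda,D(A))$.
  \item $u_\lambda\downarrow 0$ in $L^\infty(\Omega)$ and in $E$ as $\lambda\downarrow\lambda_1(0)$, and $\|u_\lambda\|_\infty\uparrow\infty$ as $\lambda\uparrow\lambda^*(m)$.
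  \end{enumerate}
\end{theorem}

The proof consists of the four propositions below.

\begin{proposition}[Regularity and necessary condition]
  \label{prop:necessary}
  Let $u$ be a positive solution of \eqref{eq:logistic}. Then $u\in BC(\Omega)$, $u(x)>0$ for all $x\in\Omega$, and
  \begin{equation}
    \label{eq:necessary}
    \lambda_1(0)<\lambda<\lambda_1(\gamma m)
    \qquad\text{whenever $\gamma>\|g(\cdot\,,u)\|_\infty$.}
  \end{equation}
  In particular $\lambda\in\Lambda$.
\end{proposition}
\begin{proof}
  As $g\geq 0$ we have $Au\leq\lambda u$, so $u$ is bounded by Lemma~\ref{lem:regularity}(i). Then $mg(\cdot\,,u)$ is bounded too, and Lemma~\ref{lem:regularity}(iii) gives continuity and pointwise positivity. Since
  \begin{equation*}
    (A-\lambda)u=-mg(\cdot\,,u)u<0
    \quad\text{and}\quad
    (A+\gamma m-\lambda)u=m\bigl(\gamma-g(\cdot\,,u)\bigr)u>0,
  \end{equation*}
  the sign test yields \eqref{eq:necessary}.
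\end{proof}

We come to the main step.

\begin{proposition}[Existence]
  \label{prop:existence}
  If $\lambda\in\Lambda$, then \eqref{eq:logistic} has a positive solution.
\end{proposition}
\begin{proof}
  Choose $\gamma>0$ with $\lambda<\lambda_1(\gamma m)$ and write \eqref{eq:logistic} as $Bu=f(\cdot\,,u)$, where
  \begin{equation*}
    B:=A+\gamma m-\lambda
    \qquad\text{and}\qquad
    f(x,\xi):=m(x)\bigl(\gamma-g(x,\xi)\bigr)\xi.
  \end{equation*}
  By (P1), $B+\omega$ has a positive inverse for every $\omega\geq 0$.

  (a) We first choose the height of the truncation. For $M>0$ let
  \begin{equation*}
    h_M(x):=\max_{0\leq\xi\leq M}f(x,\xi).
  \end{equation*}
  This function is measurable and $0\leq h_M/M\leq\gamma\|m\|_\infty$. For fixed $x\in\Omega$ we have $f(x,\xi)\leq 0$ for large $\xi$ by (N4), so $h_M(x)$ stays bounded as $M\to\infty$. By dominated convergence $h_M/M\to 0$ in $E$. We can thus fix $M>0$ such that
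  \begin{equation}
    \label{eq:height}
    Ke^\lambda\|B^{-1}h_M\|_p\leq M.
  \end{equation}

  (b) We next solve the truncated equation. Since $\partial_\xi f$ is bounded on $\Omega\times[0,M]$, there exists $\omega\geq 0$ with $\partial_\xi f+\omega\geq 0$ on that set. The map
  \begin{equation*}
    F(u):=(B+\omega)^{-1}\bigl(f(\cdot\,,u\wedge M)+\omega(u\wedge M)\bigr)
  \end{equation*}
  is then continuous and increasing on the positive cone of $E$, and $0\leq F(u)\leq F(M1_\Omega)$. Let $\psi$ be a principal eigenvector of $A$. As $\psi$ is bounded, (N2) allows us to scale it so that $\psi\leq M$ and $mg(\cdot\,,\psi)\leq\lambda-\lambda_1(0)$. Then $B\psi\leq f(\cdot\,,\psi)$, and hence $\psi\leq F(\psi)$. The iterates $F^n(\psi)$ therefore increase and are dominated by $F(M1_\Omega)\in E$. They converge in $E$ to some $u\geq\psi$ with $u=F(u)$. Thus $0<u\in D(A)$ and
  \begin{equation}
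    \label{eq:truncated}
    Bu=f(\cdot\,,u\wedge M)-\omega(u-M)^+.
  \end{equation}

  (c) We finally remove the truncation. The right hand side of \eqref{eq:truncated} is at most $h_M$, so $u\leq B^{-1}h_M$. It is also at most $\gamma mu$, so $Au\leq\lambda u$. By Lemma~\ref{lem:regularity}(i) and \eqref{eq:height},
  \begin{equation*}
    \|u\|_\infty\leq Ke^\lambda\|u\|_p\leq Ke^\lambda\|B^{-1}h_M\|_p\leq M.
  \end{equation*}
  Hence \eqref{eq:truncated} reads $Bu=f(\cdot\,,u)$.
\end{proof}

To compare two solutions we use the linear equation for their difference, as in \cite[Propositions~7.5 and~7.13]{AD}. One application of the sign test settles three assertions of the theorem.

\begin{proposition}[Uniqueness, stability and monotonicity]
  \label{prop:difference}
  Let $u$ and $v$ be positive solutions of \eqref{eq:logistic} with parameters $\lambda$ and $\mu$, respectively. If $\lambda=\mu$, then $u=v$ and \eqref{eq:stable} holds. If $\lambda<\mu$, then $u(x)<v(x)$ for all $x\in\Omega$.
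\end{proposition}
\begin{proof}
  Whatever the order of $\lambda$ and $\mu$, we set
  \begin{equation}
    \label{eq:L}
    q:=mu\int_0^1\partial_\xi g\bigl(\cdot\,,u+s(v-u)\bigr)\,ds
    \quad\text{and}\quad
    L:=A+mg(\cdot\,,v)+q-\mu.
  \end{equation}
  Proposition~\ref{prop:necessary} and (N1)--(N3) show that $0<q\in L^\infty(\Omega)$. Since $q(v-u)=mu\bigl(g(\cdot\,,v)-g(\cdot\,,u)\bigr)$, the equations for $v$ and $u$ become
  \begin{equation*}
    Lv=qv>0
    \qquad\text{and}\qquad
    Lu=qv-(\mu-\lambda)u.
  \end{equation*}
  By the first of these and the sign test,
  \begin{equation}
    \label{eq:L-positive}
    \mu<\lambda_1\bigl(mg(\cdot\,,v)+q\bigr).
  \end{equation}
  Hence $L$ has a positive inverse by (P1), and subtracting the two equations gives
  \begin{equation}
    \label{eq:difference}
    v-u=(\mu-\lambda)L^{-1}u.
  \end{equation}
  If $\lambda=\mu$, then $u=v$, and \eqref{eq:L-positive} is \eqref{eq:stable}. If $\lambda<\mu$, then $w:=v-u>0$ and $Lw\geq 0$, so $Aw\geq bw$ for some $b\in\mathbb R$. As $w$ is continuous, it is positive everywhere by Lemma~\ref{lem:regularity}(ii).
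\end{proof}

It remains to study the branch $(u_\lambda)_{\lambda\in\Lambda}$.

\begin{proposition}[Dependence on the parameter]
  \label{prop:branch}
  Assertions {\upshape(iii)} and {\upshape(iv)} of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
  Put $u_{\lambda_1(0)}:=0$ and $J:=[\lambda_1(0),\lambda^*(m))$. The map $\lambda\mapsto u_\lambda$ is increasing on $J$, and hence locally bounded in $L^\infty(\Omega)$.

  (a) We show that it is continuous into $E$. Let $\lambda\in J$ and let $\mu\in\Lambda$ tend to $\lambda$ from one side. Then $u_\mu$ converges pointwise and boundedly to some $w\geq 0$. Thus $u_\mu\to w$ and $Au_\mu\to\lambda w-mg(\cdot\,,w)w$ in $E$. Since $A$ is closed, $w$ solves \eqref{eq:logistic}. If $\lambda=\lambda_1(0)$, then $w=0$ by Proposition~\ref{prop:necessary}. Otherwise $w\geq u_\nu>0$ for $\lambda_1(0)<\nu<\lambda$, and $w=u_\lambda$ by uniqueness.

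  (b) We show that it is continuous into $L^\infty(\Omega)$. By \eqref{eq:identity},
  \begin{equation*}
    e^\lambda T(1)u_\lambda-u_\lambda
    =\int_0^1e^{\lambda s}T(s)\bigl(mg(\cdot\,,u_\lambda)u_\lambda\bigr)\,ds,
  \end{equation*}
  and the right hand side increases with $\lambda$. For $\lambda\leq\mu$ in $J$ we conclude that
  \begin{equation*}
    0\leq u_\mu-u_\lambda
    \leq T(1)\bigl(e^\mu u_\mu-e^\lambda u_\lambda\bigr)
    \leq K\|e^\mu u_\mu-e^\lambda u_\lambda\|_p.
  \end{equation*}
  The claim now follows from (a). Continuity at $\lambda_1(0)$ is the first half of (iv).

  (c) For $\lambda,\mu\in\Lambda$ let $L_{\lambda,\mu}$ be the operator \eqref{eq:L} with $u=u_\lambda$ and $v=u_\mu$. By (b) and the uniform continuity of $g$ and $\partial_\xi g$ on compact sets, the potential $L_{\lambda,\mu}-A$ depends continuously on $(\lambda,\mu)$ in $L^\infty(\Omega)$. Hence the isomorphisms $L_{\lambda,\mu}\colon D(A)\to E$ and their inverses are continuous in $(\lambda,\mu)$ with respect to the operator norm. By \eqref{eq:difference},
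  \begin{equation*}
    \frac{u_\mu-u_\lambda}{\mu-\lambda}
    =L_{\lambda,\mu}^{-1}u_\lambda
    \to L_{\lambda,\lambda}^{-1}u_\lambda
  \end{equation*}
  in $D(A)$ as $\mu\to\lambda$, and the limit is a continuous function of $\lambda$ with values in $D(A)$. This proves (iii).

  (d) If the increasing function $\lambda\mapsto\|u_\lambda\|_\infty$ were bounded on $\Lambda$, then \eqref{eq:necessary} would hold with the same $\gamma$ for all $\lambda\in\Lambda$. This is impossible because $\lambda_1(\gamma m)<\lambda^*(m)=\sup\Lambda$. The second half of (iv) follows, whether $\lambda^*(m)$ is finite or not.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
  We did not use the eigenvector comparison \cite[Theorem~6.1]{AD}, but under (T1)--(T3) it too can be proved without Kato's inequality. Let $0<V\in L^\infty(\Omega)$ have compact support in $\Omega$, and let $\psi_0$ and $\psi_V$ be principal eigenvectors of $A$ and $A+V$. Both are continuous and positive everywhere, so
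  \begin{equation*}
    \bigl(A+V-\lambda_1(0)\bigr)\psi_0=V\psi_0\leq c\psi_V
  \end{equation*}
  for some $c>0$. By \eqref{eq:monotone} and (P1) the operator on the left has a positive inverse. Applying it gives $\psi_0\leq c\bigl(\lambda_1(V)-\lambda_1(0)\bigr)^{-1}\psi_V$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{amann}
H.~Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976), 620--709.

\bibitem{AD}
W.~Arendt and D.~Daners, \emph{Semilinear elliptic equations on rough domains}, J. Differential Equations \textbf{346} (2023), 376--415. Results are numbered as in arXiv:2202.03780.

\bibitem{AEG}
W.~Arendt, A.~F.~M. ter Elst and J.~Gl\"uck, \emph{Strict positivity for the principal eigenfunction of elliptic operators with various boundary conditions}, Adv. Nonlinear Stud. \textbf{20} (2020), 633--650.

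\bibitem{BO}
H.~Brezis and L.~Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem{DG}
D.~Daners and J.~Gl\"uck, \emph{The role of domination and smoothing conditions in the theory of eventually positive semigroups}, Bull. Aust. Math. Soc. \textbf{96} (2017), 286--298.

\bibitem{DLG}
D.~Daners and J.~L\'opez-G\'omez, \emph{Global dynamics of generalized logistic equations}, Adv. Nonlinear Stud. \textbf{18} (2018), 217--236.

\bibitem{DZ}
D.~Daners and Z.~Zeaiter, \emph{Logistic growth in seasonally changing environments}, arXiv:2406.03419 (2024).

\bibitem{EN}
K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Graduate Texts in Mathematics, vol.~194, Springer, New York, 2000.

\bibitem{klimsiak}
T.~Klimsiak, \emph{Positive solutions for sublinear equations with compact positivity-improving resolvent}, arXiv:2605.10570 (2026).

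\bibitem{MN}
P.~Meyer-Nieberg, \emph{Banach lattices}, Universitext, Springer, Berlin, 1991.

\bibitem{nagel}
R.~Nagel (ed.), \emph{One-parameter semigroups of positive operators}, Lecture Notes in Mathematics, vol.~1184, Springer, Berlin, 1986.

\end{thebibliography}

\end{document}
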